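\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\bf Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{{\rm Eu}}
\def\hX{\widehat{X}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Rational cells, local indices and group embeddings]{Rational cells, local indices and group embeddings: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F43, 14L30; Secondary 55N91, 14M27}
\keywords{rational smoothness, torus actions, equivariant cohomology, group embeddings, weight polytopes.}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of R.~Gonzales on $\Q$-filtrable varieties. The canonical basis of equivariant cohomology comes from one split exact sequence, and the GKM hypothesis turns out to be unnecessary. For a rationally smooth group embedding, the Bruhat decomposition shows that each cell is the product of an affine space and the fixed locus of a one-parameter subgroup in a slice. No structure theory of rationally smooth monoids is used.
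\end{abstract}
\maketitle

\section*{Introduction and Statement of the Main Results}

A $\C^*$-action with finitely many fixed points cuts a complex projective variety into cells, one for each fixed point, according to the limit of $t\cdot y$ as $t\to0$. On a smooth variety the cells are affine spaces, by a theorem of Bia{\l}ynicki-Birula \cite{bb1}. Gonzales \cite{go} studied the wider class of \emph{$\Q$-filtrable} varieties, whose cells are only required to be rationally smooth. He proved that the theory of Goresky, Kottwitz and MacPherson \cite{gkm} applies to them, that in the GKM case their equivariant cohomology has a basis like that of Guillemin and Kogan \cite{gk}, and that the class contains all rationally smooth projective embeddings of reductive groups.

\smallskip

Our aim is to prove these three theorems directly, without using any result of \cite{go}. Section 1 recalls equivariant integration. Section 2 contains the definitions and the first theorem.

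\medskip

\noindent{\bf Theorem \ref{A}.} {\it A $\Q$-filtrable $T$-variety $X$ has a filtration $\emptyset=X_0\subset\dots\subset X_m=X$ by closed $T$-stable subvarieties whose differences $C_i=X_i\setminus X_{i-1}$ are rational cells. Every $X_i$ has zero odd cohomology and is equivariantly formal. If $X$ is $T$-skeletal, every $X_i$ is a GKM variety.}

\medskip

Here the underlying idea, attaching one cell at a time, is the same as in \cite{go}. The only saving is that a single linear embedding yields both the filtration and the cohomology of the cells. The substantial simplifications concern the other two theorems.

In Section 3 we construct the basis. Let $x_i$ be the fixed point in $C_i$, and let $I_i\colon H_T^*(X)\to H_T^*(pt)$ be integration over $X_i$.

\medskip

\noindent{\bf Theorem \ref{B}.} {\it For any $\Q$-filtrable $X$ there are unique classes $\theta_1,\dots,\theta_m$ in $H^*_T(X)$ with $I_j(\theta_i)=\delta_{ij}$. They form a basis over $H^*_T(pt)$. Moreover, $\theta_i(x_j)=0$ for $j<i$, and $\theta_i(x_i)=\E_T(x_i,C_i)$.}

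\medskip

The proof in \cite{go} assumes that $X$ is a GKM variety. It uses the GKM theorem, the localization formula and a factorization of Euler classes, followed by an elimination procedure. We use only that integration over $X_i$ splits the exact sequence of the pair $(X_i,X_{i-1})$. The closest earlier arguments are those of Arabia \cite{ar1} and Graham \cite[Proposition 2.1]{gr} for pavings by affine spaces. Graham splits the corresponding sequence in homology, and passes to cohomology by the Leray--Hirsch theorem and a matrix inversion. See also \cite{go2} for bases of cell closures in Chow groups.

\smallskip

Section 4 treats group embeddings.

\medskip

\noindent{\bf Theorem \ref{C}.} {\it Every rationally smooth standard group embedding $\P_\epsilon(M)$ is $\Q$-filtrable. In particular, its odd cohomology is zero.}

\medskip

The only earlier proof known to us is that of \cite{go}, outlined by Renner in \cite[\S3.1]{re3}. It rests on Renner's characterization of rationally smooth monoids \cite{re2} and on his description of the cells of quasismooth monoids \cite{re1}. The shape of the cells is his discovery, and so is the idea of applying Smith theory to the set $fM$, for $f$ an idempotent \cite[Corollary 3.2]{re3}. Our contribution is a short route to that shape. We work in the linear model of the embedding, as in Timashev \cite{ti}, and identify the cells by one application of the Bruhat decomposition (Lemma \ref{key}). Apart from textbook facts on reductive groups and toric varieties, the only input is the classical Theorem \ref{smith} on fixed points of tori.

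\section{Equivariant Cohomology and Integration}

Varieties are complex and may be reducible. Cohomology has rational coefficients. For an algebraic torus $T$ we write $H_T^*=H^*_T(pt)=H^*(BT)$, a polynomial ring with generators of degree two.

A $T$-variety $X$ is {\bf equivariantly formal} if the spectral sequence $H^p_T\otimes H^q(X)\Rightarrow H_T^{p+q}(X)$ degenerates at $E_2$. This holds for reasons of parity when $X$ has no odd cohomology. A projective $T$-variety is {\bf $T$-skeletal} if it has finitely many orbits of dimension at most one. It is a {\bf GKM variety} if it is also equivariantly formal.

Equivariant cohomology with compact supports, $H^*_{T,c}$, is computed in each degree by replacing $BT$ with a product of large projective spaces. Let $A$ be an irreducible $T$-variety of dimension $n$. The top row of the spectral sequence
\begin{equation}\label{ss}
H^p_T\otimes H^q_c(A)\Longrightarrow H^{p+q}_{T,c}(A)
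\end{equation}
is $q=2n$, and the complex orientation identifies $H^{2n}_c(A)$ with $\Q$. The edge map to this row is the $H_T^*$-linear {\bf integral}
$$\int_A\colon H^*_{T,c}(A)\longrightarrow H_T^{*-2n}.$$
By naturality of \eqref{ss}, it commutes with extension by zero from a dense open $T$-stable subset.

For a reducible projective $T$-variety $Y$, the integral $\int_Y$ is the sum of the integrals over its irreducible components (see Remark \ref{conv}). Let $j\colon C\to Y$ be the inclusion of an irreducible open $T$-stable subset, and let $j_!$ denote extension by zero. Then $\overline C$ is a component of $Y$, and no other component meets $C$. Hence
\begin{equation}\label{ext}
\int_Y j_!\alpha=\int_C\alpha\qquad\text{for all }\alpha\in H^*_{T,c}(C).
\end{equation}

\section{Cohomology of $\Q$-filtrable Varieties}

An irreducible variety $A$ of dimension $n$ is {\bf rationally smooth} if, for all $y\in A$, the group $H^q(A,A\setminus\{y\})$ is $\Q$ for $q=2n$ and zero otherwise. By the K\"unneth formula, $A$ has this property if and only if $A\times\C^k$ does.

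\begin{dfn}[\cite{go}]
A {\bf rational cell} is an irreducible, affine, rationally smooth $T$-variety that some one-parameter subgroup of $T$ contracts to a fixed point. A normal projective $T$-variety $X$ is {\bf $\Q$-filtrable} if $X^T=\{x_1,\dots,x_m\}$ is finite and there is a one-parameter subgroup $\lambda$ of $T$, with $X^\lambda=X^T$, such that all the sets
$$C_i=\{y\in X\mid \lim_{t\to0}\lambda(t)y=x_i\}$$
are rational cells.
\end{dfn}

\begin{thm}\label{A}
Let $X$ be $\Q$-filtrable. The fixed points can be numbered so that the sets $X_i=C_1\cup\dots\cup C_i$, for $0\le i\le m$, have the following properties.
\begin{enumerate}[(a)]
\item They are closed and $T$-stable, with $X_0=\emptyset$ and $X_m=X$.
\item The difference $X_i\setminus X_{i-1}$ is the rational cell $C_i$.
\item Every $X_i$ has zero odd cohomology and is equivariantly formal.
\item If $X$ is $T$-skeletal, every $X_i$ is a GKM variety.
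\end{enumerate}
\end{thm}

\begin{proof}
By Sumihiro's theorem \cite[Theorem 1]{su}, a normal projective $T$-variety embeds equivariantly in $\P(E)$ for some $T$-module $E$. Let $E=\bigoplus E_a$ be the weight decomposition under $\lambda$, and write $x_i=[v_i]$ with $v_i\in E_{a_i}$. As in \cite{bb2}, number the points so that $a_1\ge\dots\ge a_m$. The limit of a point of $\P(E)$ is its nonzero component of lowest weight, so
$$C_i=\{[v_i+w]\in X\mid w\in E_{>a_i}\}.$$
The closed set $X\cap\P(\C v_i\oplus E_{>a_i})$ therefore lies between $C_i$ and $X_i$. It follows that every $X_i$ is closed. The cells are $T$-stable because $T$ is commutative. This gives (a) and (b).

The same formula presents $C_i$ as a closed subset of $E_{>a_i}$, with $x_i$ at the origin and with $\lambda$ acting by the positive weights $a-a_i$. Choose a Hermitian norm for which the weight spaces are orthogonal. For $w\neq0$, the norm of $\lambda(r)\cdot w$ increases strictly from $0$ to $\infty$ with the real number $r>0$. So the complement in $C_i$ of any closed ball about the origin includes into $C_i\setminus\{x_i\}$ as a homotopy equivalence. Passing to the limit over larger and larger balls, we get
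\begin{equation}\label{cell}
H^q_c(C_i)=H^q(C_i,C_i\setminus\{x_i\})=
\begin{cases}\Q&\text{if }q=2\dim C_i,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Now (c) follows by induction from the exact sequences
$$H^q_c(C_i)\longrightarrow H^q(X_i)\longrightarrow H^q(X_{i-1}),\qquad q\text{ odd}.$$
Finally, (d) follows from (c), since the orbits of $X_i$ are orbits of $X$.
\end{proof}

\section{Local Indices and Module Generators}

Let $X$ be $\Q$-filtrable, and fix any numbering of the cells for which the $X_i$ are closed. The {\bf local index} of a class $\alpha$ at $x_i$ is $I_i(\alpha)=\int_{X_i}\alpha|_{X_i}$. It makes sense for $\alpha\in H_T^*(X_k)$ whenever $k\ge i$. We write $\alpha(x)$ for the restriction of $\alpha$ to a fixed point $x$.

By \eqref{cell}, the spectral sequence \eqref{ss} of $C_i$ has a single row. Thus
\begin{equation}\label{thom}
\int_{C_i}\colon H^*_{T,c}(C_i)\longrightarrow H^*_T\quad\text{is bijective.}
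\end{equation}
The {\bf Thom class} $\tau_i$ is the class with integral $1$. The {\bf equivariant Euler class} is by definition $\E_T(x_i,C_i)=\tau_i(x_i)$; see \cite{ar2} and \cite[\S5]{go}.

\begin{thm}\label{B}
Let $X$ be $\Q$-filtrable. For each $i$ there is a unique class $\theta_i\in H_T^*(X)$ such that
\begin{enumerate}[(i)]
\item $I_i(\theta_i)=1$,
\item $I_j(\theta_i)=0$ for $j\ne i$.
\end{enumerate}
These classes form a basis of $H^*_T(X)$ over $H^*_T$, and they also satisfy
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $\theta_i(x_j)=0$ for $j<i$,
\item $\theta_i(x_i)=\E_T(x_i,C_i)$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the long exact sequence
$$\cdots\longrightarrow H^*_{T,c}(C_k)\overset{j_!}{\longrightarrow}H^*_T(X_k)\longrightarrow H^*_T(X_{k-1})\longrightarrow\cdots.$$
By \eqref{ext} and \eqref{thom}, the composite $\int_{X_k}\circ\, j_!$ is bijective. So $j_!$ is injective, the sequence is short exact, and $\int_{X_k}$ splits it. That is,
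\begin{equation}\label{split}
H_T^*(X_k)\longrightarrow H_T^*(X_{k-1})\oplus H_T^*,\qquad
\alpha\longmapsto\bigl(\alpha|_{X_{k-1}},\,I_k(\alpha)\bigr)
\end{equation}
is an isomorphism of $H_T^*$-modules. By induction on $k$, so is
$$(I_1,\dots,I_k)\colon H^*_T(X_k)\longrightarrow (H^*_T)^k.$$
For $k=m$, this says that the $\theta_i$ exist, are unique and form a basis. For $k=i-1$, it shows that $\theta_i|_{X_{i-1}}=0$, which gives (iii). Lastly, \eqref{split} with $k=i$ sends both $\theta_i|_{X_i}$ and $j_!\tau_i$ to $(0,1)$. These two classes are therefore equal, and restriction to $x_i$ gives (iv).
\end{proof}

\begin{rem}\label{conv}
The $X_i$ need not be equidimensional, so the $\theta_i$ need not be homogeneous. The proof is unchanged if $I_i$ is the sum of the integrals over any set of components of $X_i$ that includes $\overline{C_i}$. In particular, it covers integration over the top-dimensional components alone when $\dim C_i=\dim X_i$ for all $i$. If $\dim C_i<\dim X_i$ for some $i$, that convention would give $I_i=I_{i-1}$, and no class could satisfy (i) and (ii).
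\end{rem}

\section{The Cells of a Standard Group Embedding}

Let $M$ be an irreducible normal affine algebraic monoid with zero, whose unit group $G$ is reductive. Let $\epsilon$ be a central one-parameter subgroup of $G$ with limit $0$ and image $Z$. The associated {\bf standard group embedding} is the normal projective variety
$$X=\P_\epsilon(M)=(M\setminus\{0\})/Z.$$
It carries the $G\times G$-action $(g,h)\cdot[m]=[gmh^{-1}]$, with open orbit $G/Z$. From now on $T$ is a maximal torus of $G$, with normalizer $N$. The torus acting on $X$ in Theorem \ref{C} is $T\times T$.

We use the following classical result from the Smith theory of torus actions. See \cite[Chapters V and XIII]{bo}, and \cite[\S1.1 and Proposition A1]{br} for the case of varieties.

\begin{thm}\label{smith}
Let a torus $H$ act on an irreducible rationally smooth variety $A$. Then every connected component of $A^H$ is irreducible and rationally smooth. If $x$ is an isolated point of $A^H$, then $\dim A=\sum\dim_xA^{H'}$, where $H'$ runs over the subtori of codimension one. \hfill$\square$
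\end{thm}

\subsection{The linear model}
The facts in this subsection are known, and we include their short proofs. Compare \cite{ti} for Lemma \ref{basic}, \cite{da,re2} for Lemma \ref{simple}, and \cite{blv,ti} for Lemma \ref{slice}.

We have $X={\rm Proj}\,\C[M]$ for the grading given by $\epsilon$, so a suitable graded piece of $\C[M]$ embeds $X$ in a projective space. This piece is a $G\times G$-submodule of $\C[G]$. By the Peter--Weyl theorem, it is the space of matrix coefficients of a multiplicity-free $G$-module $V$. Thus $X$ is the closure of the image of $G$ in $\P(\End V)$. As $Z$ acts on $V$ through all nonzero scalars, the affine cone $\hX$ over $X$ is the closure of the image of $G$ in $\End V$. In particular, $\hX$ is closed under multiplication.

Let $V=\bigoplus V_\chi$ be the weight decomposition under $T$, and let $P$ be the convex hull of the weights. For a nonempty face $F$ of $P$, put $V_F=\bigoplus_{\chi\in F}V_\chi$, and let $e_F$ be the $T$-equivariant projection onto $V_F$. The closure $Y$ of $T/Z$ in $X$ is a projective toric variety with polytope $P$. Its orbits are the sets $T[e_F]$, and they have the same dimensions and incidences as the faces $F$ \cite[Chapter 5, \S1]{gkz}.

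\begin{lem}\label{basic}
\mbox{}
\begin{enumerate}[(a)]
\item Every nonzero $m\in\hX$ lies in $Ge_FG$ for some face $F$.
\item Every $V_F$ is stable under a Borel subgroup containing $T$. If $F$ is a vertex, then $V_F$ is a line.
\item Let $U$ be the unipotent radical of any Borel subgroup containing $T$, and let $m\in\hX$ be nonzero. Then $mV=uV_F$ for some $u\in U$ and some face $F$. In the Grassmannian, $V_F$ is a limit of $T$-translates of $mV$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $G=KTK$ with $K$ a maximal compact subgroup. The set $KYK$ is compact and dense in $X$, so it equals $X$.

(b) Choose a one-parameter subgroup $\mu$ of $T$ whose minimum on $P$ is attained exactly along $F$. Any Borel subgroup containing $T$ whose roots satisfy $\langle\mu,\alpha\rangle\le0$ preserves $V_F$. If $F$ is a vertex, then $V_F$ consists of highest weight vectors of one weight. It is a line because $V$ is multiplicity-free.

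(c) By (a), $mV=gV_{F'}$ for some $g\in G$ and some face $F'$. Let $B\supset T$ be a Borel subgroup preserving $V_{F'}$. The Bruhat decomposition $G=UNB$ gives $mV=uV_F$, where $F$ is a Weyl translate of $F'$. If a one-parameter subgroup $\nu$ of $T$ contracts $U$ to $1$ by conjugation, then $\nu(t)uV_F\to V_F$ as $t\to0$.
\end{proof}

\begin{lem}\label{simple}
If $X$ is rationally smooth, then the polytope $P$ is simple.
\end{lem}

\begin{proof}
Let $T$ act on $X$ by conjugation. The fixed locus meets the open set $G/Z$ in $T/Z$, so $Y$ is one of its irreducible components. By Theorem \ref{smith}, $Y$ is rationally smooth.

Now let $T$ act on $Y$ by multiplication, and let $\omega$ be a vertex of $P$. A subtorus $T'$ of codimension one fixes $T[e_F]$ exactly when $F$ is a vertex or an edge parallel to the line of characters trivial on $T'$. So $Y^{T'}$ has dimension $1$ at $[e_\omega]$ if some edge at $\omega$ has this direction, and dimension $0$ otherwise. No two edges at $\omega$ are parallel. By Theorem \ref{smith}, their number is $\dim Y=\dim P$.
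\end{proof}

Fix a vertex $\omega$ and write $e_\omega=v\otimes v^*$, with $v\in V_\omega$, $v^*\in V^*$ and $v^*(v)=1$. Put
$$\Omega=\{m\in\hX\mid v^*(mv)=1\},\qquad S=\{s\in\hX\mid sv=v,\ v^*s=v^*\}.$$
We identify $\Omega$ with an affine open neighborhood of $[e_\omega]$ in $X$. It is stable under $T\times T$, which acts on it by
$$(t,t')\cdot m=\omega(t)^{-1}\omega(t')\,tmt'^{-1}.$$
The closed subset $S$ is stable under this action and under multiplication, and it contains $e_F$ whenever $\omega\in F$. The stabilizers of $[v]$ and $[v^*]$ in $G$ are opposite parabolic subgroups. Let $R^+$ and $R^-$ be their respective unipotent radicals, so that $R^+$ fixes $v$ and $R^-$ fixes $v^*$.

\begin{lem}\label{slice}
Multiplication $R^-\times S\times R^+\to\Omega$ is an isomorphism. It is $T\times T$-equivariant when $(t,t')$ conjugates $R^-$ by $t$ and $R^+$ by $t'$.
\end{lem}

\begin{proof}
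Let $m\in\Omega$. The orbit $G[v]$ is closed and $m$ is a limit of elements of $G$, so $[mv]\in G[v]$. The big Bruhat cell $R^-[v]\simeq R^-$ is the part of this orbit where $v^*\ne0$. Hence $mv=uv$ for a unique $u\in R^-$, which depends regularly on $m$. In the same way $v^*m=v^*u'$ for a unique $u'\in R^+$. The map $m\mapsto(u,\,u^{-1}mu'^{-1},\,u')$ is inverse to multiplication. Equivariance is immediate.
\end{proof}

\subsection{The cells}
Assume now that $X$ is rationally smooth. Fix a one-parameter subgroup $\lambda$ of $T$ that takes distinct values on the distinct weights of $V$. Since $P$ is simple, every set of edges at $\omega$ spans a face. Let $\Phi$ be the face through $\omega$ whose edges at $\omega$ are exactly those along which $\lambda$ increases. Put
$$V_{\ge\omega}=\bigoplus_{\langle\lambda,\chi-\omega\rangle\ge0}V_\chi .$$
This space contains $V_\Phi$ and is in general larger. The next lemma is the main step of the proof.

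\begin{lem}\label{key}
If $s\in S$ and $sV\subset V_{\ge\omega}$, then $sV\subset V_\Phi$.
\end{lem}

\begin{proof}
Apply Lemma \ref{basic}(c) with a Borel subgroup that preserves $V_\Phi$, and write $sV=uV_F$. We have $V_\omega\subset sV\subset V_{\ge\omega}$, and the two outer spaces are $T$-stable. Passing to the limit gives $V_\omega\subset V_F\subset V_{\ge\omega}$. So $F$ contains $\omega$, and $\lambda$ increases along every edge of $F$ at $\omega$. Hence $F\subset\Phi$, and $sV=uV_F\subset uV_\Phi=V_\Phi$.
\end{proof}

\begin{thm}\label{C}
Every rationally smooth standard group embedding $X=\P_\epsilon(M)$ is $\Q$-filtrable for the action of $T\times T$. In particular, its odd cohomology is zero.
\end{thm}

\begin{proof}
We first find the fixed points. If $[m]$ is fixed, then $mV$ lies in one weight space, so it is $T$-stable. By Lemma \ref{basic}(c) it equals some $V_F$, and $F$ must be a vertex. Thus $m$ has rank one. By Lemma \ref{basic}(a), $[m]$ lies in the orbit $G[e_\omega]G\simeq G[v]\times[v^*]G$ for some vertex $\omega$. The fixed points of this product of flag varieties are the $N\times N$-translates of $[e_\omega]$. So $X^{T\times T}$ is the finite set of points $[e_\omega n]$, with $\omega$ a vertex and $n\in N$.

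Choose an integer $k$ larger than $|\langle\lambda,\chi-\chi'\rangle|$ for all weights $\chi,\chi'$ of $V$. The one-parameter subgroup $(\lambda^k,\lambda)$ acts on $\Hom(V_{\chi'},V_\chi)$ with weight $k\langle\lambda,\chi\rangle-\langle\lambda,\chi'\rangle$. These integers are pairwise distinct, so $(\lambda^k,\lambda)$ has the same fixed points as $T\times T$. It remains to show that its cells are affine, irreducible and rationally smooth.

Right multiplication by $n^{-1}$ carries the cell of $[e_\omega n]$ onto the cell $C$ of $[e_\omega]$ for $(\lambda^k,\lambda')$, where $\lambda'=n\lambda n^{-1}$. The weights of $V$ are permuted by $N$, so $k$ also exceeds every $|\langle\lambda',\chi-\chi'\rangle|$. The cell $C$ lies in $\Omega$, because $\Omega$ is a stable open neighborhood of $[e_\omega]$. The exponential map makes the actions on $R^\pm$ linear. Lemma \ref{slice} therefore gives
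$$C\simeq\C^a\times S^+\times\C^b$$
for some $a$ and $b$, where $S^+$ is the set of points of $S$ that tend to $e_\omega$.

For $s\in S$, the difference $s-e_\omega$ has components only in the spaces $\Hom(V_{\chi'},V_\chi)$ with $\chi,\chi'\ne\omega$. In the chart $\Omega$, such a component has weight
$$k\langle\lambda,\chi-\omega\rangle-\langle\lambda',\chi'-\omega\rangle,$$
which has the sign of the nonzero integer $\langle\lambda,\chi-\omega\rangle$. So $s\in S^+$ if and only if $sV\subset V_{\ge\omega}$. By Lemma \ref{key},
$$S^+=\{s\in S\mid sV\subset V_\Phi\}=e_\Phi S.$$

By Lemma \ref{slice}, $S$ is affine, irreducible and rationally smooth. The set $S^+$ is closed in $S$ and is an image of $S$, so it is affine and irreducible. Let $\mu$ be a one-parameter subgroup of $T$ whose minimum on $P$ is attained exactly along $\Phi$. Then $(\mu,1)$ acts on $S$ by $s\mapsto t^{-\langle\mu,\omega\rangle}\mu(t)s$, and its fixed locus is $S^+$. By Theorem \ref{smith}, $S^+$ is rationally smooth. Hence $C$ has the three required properties, and $X$ is $\Q$-filtrable. The last assertion follows from Theorem \ref{A}.
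\end{proof}

\end{document}
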